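\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\vt}{\vartheta}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
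\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Optimal control of many-server loss networks]{Optimal Control of Time-Varying Many-Server Loss Networks with General Service Times: The Correction to the Fluid Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how much of its fluid reward a large loss network gives up under optimal admission control and dynamic routing. Capacities and periodic Poisson arrival rates are of order $n$, service times need only a density and a finite mean, and the controller may use the ages of all calls. We assume that the saturated links and the profitable routes do not change during the period, and that no saturated link is redundant. The order of the gap is governed by a matrix Volterra kernel built from the service distributions. If this kernel has a stable inverse, the optimal reward rate is $nV-(\kappa^*+o(1))\log n$, where $V$ is the fluid value and $\kappa^*$ is given by a variational formula. If its Laplace transform loses rank in the open right half-plane, the gap has exact order $\sqrt n$. These cases are exhaustive when service times depend only on the call type. When they depend on the route, the shape of one distribution can move a network from the first case to the second with all means unchanged. For nondegenerate networks with fixed routing, $\kappa^*$ is a sum of explicit link terms. Under a weak continuity condition on the densities, a reservation rule that ignores ages is then within a bounded amount of the optimum. With constant arrival rates, the optimal reward of such a network is therefore insensitive to the service distributions up to $O(1)$.
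\end{abstract}

\maketitle

\section{Introduction}

A hospital, a cloud platform and a circuit-switched network all lend out capacity for random times, and all lose the requests that they cannot serve at once. When requests differ in value, the operator must decide which to accept and where to place them. Loss networks \cite{Kelly} are the standard model for this decision. With fixed routes, constant arrival rates and no control, their equilibrium is explicit and depends on the service distributions only through their means \cite{Sev,Kelly}. Control and time-varying demand generally destroy both properties. Moreover, unless service is exponential, the state of the control problem includes the age of every call in progress, which puts dynamic programming out of reach.

The usual substitute is a fluid model. Wang and Chakraborty \cite{WC1,WC2} describe the fluid limit of a time-varying loss system with general service by a constrained Volterra equation. In \cite{WC1} they use it for staffing and propose dynamic control as a next step. For a network of size $n$, an optimized fluid model gives an upper bound $nV$ on the optimal reward rate $V_n$, and simple policies attain this bound to first order \cite{Key,HL,LR}. But the fluid model does not say how much capacity should be held back against fluctuations, what this costs, or whether ages are worth tracking. These questions concern the gap $nV-V_n$.

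For one link with a common exponential service time, trunk reservation is optimal \cite{Miller}. Its asymptotics are studied in \cite{Key,Morrison,PR}, where logarithmic scales appear in overload and square-root scales at critical load. The work closest to ours is that of Xie, Gurvich and K\"u\c{c}\"ukyavuz \cite{XGK}. They prove that the gap has order $\log n$ in overloaded Markovian networks with fixed routing and constant rates. Bray \cite{Bray} studies the value of lookahead in an overloaded loss model. For general service times, Balseiro, Ma and Zhang \cite{BMZ} exploit the insensitivity of pricing rules that depend only on the free stock. With finitely many valuations they obtain a gap $O(\log^2n)$ and a logarithmic lower bound within that class of rules, and they give extensions to several resources and classes. To our knowledge, the constant in front of $\log n$ was not known for networks even with exponential service, and no logarithmic lower bound was known for policies that use ages.

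\subsection{Overview of Approach and Key Insights.}
Duality writes the gap as the price of idle capacity plus the price of decisions that the fluid solution never makes. Calls arrive at a rate of order $n$, so such decisions must be made with probability about $1/n$. This forces a safety margin of order $\log n$. The size and shape of the margin are determined by large deviations of the free capacity over windows of length $(\log n)/n$.

On such a window, most service completions behave like a Poisson stream, even for a controller who knows every age. This gives a lower bound on idle capacity that holds for all policies. For the upper bound, the rate of that stream must be kept near its fluid value over an infinite horizon. We do this by inverting a Volterra kernel on the half-line, which recovers the departure rates from the past occupancy. Keeping the links nearly full then stabilizes the departure rates as well. If instead the kernel has a zero in the right half-plane, one component of the noise can be cancelled only by costly decisions, and the gap grows to order $\sqrt n$.

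Several ingredients come from elsewhere. Treating the occupancy at a frozen time as the end value of a martingale follows \cite{WC1}. The role of zeros parallels the limits of accuracy of non-minimum-phase linear systems \cite{KS}. Our link prices are a smoothed form of the scaled MaxWeight rules of \cite{BKQ}, which build on the Lyapunov approach to overflow exponents in \cite{VL}. Exponential link prices also appear in \cite{AAP}. The use of the marginal types to steer all saturated links at once is central to \cite{XGK}.

\subsection{Contributions.}
The model allows any topology, multirate calls, dynamic routing and periodic arrival rates. The main restriction is Assumption~\ref{as:fluid}. For constant rates it asks only that some link is saturated and that no saturated link is redundant. For time-varying rates it also excludes links that move in and out of saturation.

\noindent\emph{(i) Networks with dynamic routing.}
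Under the invertibility condition (S) of Definition~\ref{def:SU}, we prove (Theorem~\ref{thm:main}) that
\[
V_n=nV-(\kappa^*+o(1))\log n ,
\]
with $\kappa^*$ given by \eqref{eq:H}--\eqref{eq:kstar}. The fluid optimum need not be unique. Under the rank condition (U), the gap has exact order $\sqrt n$. With constant rates and service times that depend only on the call type, the first case occurs exactly when the fluid linear program has unique link prices, and the second case occurs otherwise (Corollary~\ref{cor:dich}).

\noindent\emph{(ii) Networks with fixed routing.}
In the nondegenerate case, and for densities that satisfy \eqref{eq:mod}, we prove (Theorem~\ref{thm:fixed}) that
\[
V_n=nV-\frac{\log n}{T}\int_0^T\sum_j\frac{y_j}{\theta_j(t)}\,dt+O(1).
\]
Here $T$ is the period, $y_j$ is the fluid price of link $j$, and $\theta_j(t)$ solves a scalar equation. For unit requirements, $\theta_j(t)$ is the logarithm of the departure rate from link $j$ divided by the arrival rate of the fully accepted types that use it. An explicit rule that reserves about $(\log n)/\theta_j(t)$ servers on link $j$ is optimal up to $O(1)$.

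\noindent\emph{(iii) Insensitivity and its limits.}
With constant rates, the formula in (ii) involves only mean service times. Thus the insensitivity of the Erlang model survives optimal control, up to a bounded error in a reward of order $n$. With route-dependent service it can fail badly. Section~\ref{sec:ex} gives a single link on which changing the shape of one distribution changes the gap from order $\log n$ to order $\sqrt n$.

\subsection{Paper Organization.}
Section~\ref{sec:prelim} collects two standard tools. Section~\ref{sec:model} defines the controlled network and its fluid model. Sections~\ref{sec:dyn} and \ref{sec:fixed} treat dynamic and fixed routing. Section~\ref{sec:ex} works out three examples, and Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries and Notations}\label{sec:prelim}

\subsection{Counting Measure.}
We use the martingale isometry and Bernstein's inequality \cite[Lemma 2.1]{vdG} in the following form.

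\begin{lemma}\label{lem:bern}
Consider a marked point process with predictable intensity $nu(s)\,ds\,G(dv)$, where $0\le u\le\bar\la$. Let $\varphi$ be real and deterministic, with $|\varphi|\le b$ and $\iint\varphi^2G(dv)ds\le\sigma^2$. The integral $M$ of $\varphi$ against the compensated counting measure satisfies $\E M=0$, $\E M^2=n\E\iint\varphi^2u(s)G(dv)ds$, and
\[
\PP(|M|\ge x)\le2\exp\Big(-\frac{x^2}{2n\bar\la\sigma^2+2bx}\Big),\qquad x>0.
\]
\end{lemma}

\subsection{Volterra Kernels on the Half-Line.}
Kernels vanish on $(-\infty,0)$. We write $(f*v)(t)=\int_0^\infty f(s)v(t-s)ds$, and $\hat f$ is the Laplace transform of $f$. Let $\mathsf e(t)=e^{-t}$ for $t\ge0$.

\begin{lemma}\label{lem:PW}
Let $K$ be an absolutely continuous square matrix function on $\R_+$ with $K,K'\in L^1$. Suppose that $\det K(0)\ne0$ and that $\det\hat K(s)\neq0$ for $\re s\ge0$. Then there is a finite matrix measure $\varrho$ on $\R_+$ with $\varrho*K=K*\varrho=\mathsf eI$.
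\end{lemma}
\begin{proof}
We have $(1+s)\hat K(s)=K(0)(I+\hat k(s))$ with $k=K(0)^{-1}(K+K')\in L^1$. The half-line Paley--Wiener theorem \cite[Chap.~2, Thm.~4.1]{GLS} states that if $k\in L^1(\R_+)$ and $\det(I+\hat k)\ne0$ on $\re s\ge0$, then $(I+\hat k)^{-1}=I-\hat k_1$ for some $k_1\in L^1(\R_+)$. Take $\hat\varrho=(I-\hat k_1)K(0)^{-1}$.
\end{proof}

\subsection{Notations.}
The norm $|\cdot|$ is the $\ell^1$ norm. Positive constants $C,c$ may change from line to line. They may depend on the network and on parameters fixed earlier in an argument, but not on $n$, on time or on the policy. Estimates involving $n$ are asserted for large $n$. We write $\iota_n$ for any quantity bounded by $Ce^{-cn^{1/10}}$.

For a process $f$ with $\sup_t\E|f(t)|<\infty$, let $\av f$ be the limit of $S^{-1}\int_0^S\E f(t)dt$ as $S\to\infty$ along a fixed ultrafilter. This functional is linear and positive. It is unchanged when $f$ is shifted or convolved with a probability density. None of our estimates depends on the ultrafilter, so they hold for upper and lower limits alike.

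\section{Controlled Loss Networks and Their Fluid Model}\label{sec:model}

\subsection{Setup.}
\begin{assumption}\label{as:model}
The $n$-th network consists of the following.
\begin{enumerate}[label=\roman*.]
\item There are finitely many links $j$. Link $j$ has $\lfloor nq_j\rfloor$ servers, where $q_j>0$.
\item There are finitely many call types $k$. They arrive as independent Poisson processes with rates $n\la_k(t)$, where $\la_k$ is positive, Lipschitz and $T$-periodic. We put $\bar\la=\max_{k,t}\la_k(t)$.
\item Type $k$ has a finite set $\cR_k$ of options, and $\cR$ is the disjoint union of these sets. A call given option $r$ earns $w_r\in\R$. It holds $A_{jr}\in\mathbb Z_+$ servers on each link $j$ for an independent time with distribution $G_r$, density $g_r$ and finite mean $m_r$.
\item Each $\cR_k$ contains rejection, an option with $w_r=0$ and zero column $A_r$. For uniformity of notation it also has a service distribution, which is arbitrary.
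\end{enumerate}
\end{assumption}

Write $\bar G_r=1-G_r$. Service is \emph{type-dependent} if $G_r$ is the same for all $r\in\cR_k$. We let every arrival carry an independent potential service time for each of its options.

The network starts empty. The controller's filtration $\cF_t$ contains the arrivals, decisions and individual completions up to time $t$, together with any independent randomization. A \emph{policy} is an $\cF_t$-predictable process $u=(u_r)\ge0$ with $\sum_{r\in\cR_k}u_r=\la_k$. A type $k$ call that arrives at time $t$ gets option $r$ with probability $u_r(t)/\la_k(t)$. We set $u=0$ at negative times. Let $X_r(t)$ count the option $r$ calls in service, and put
\[
Z=\lfloor nq\rfloor-AX,\qquad x=\bar G*u,\qquad d=g*u,
\]
with convolutions taken coordinate by coordinate. A policy is \emph{feasible} if the free capacity $Z$ stays nonnegative. The optimal reward rate is
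\[
V_n=\sup_{u\text{ feasible}}\ \liminf_{S\to\infty}\frac1S\,\E\int_0^Sn\,w\cdot u(t)\,dt .
\]

Given $\cF_t$, the calls in service complete independently, according to the hazard rates $\mu_r=g_r/\bar G_r$ at their ages. We set $\mu_r=\infty$ where $\bar G_r=0$. Let $\cG_t$ be $\cF_t$ enlarged by the service times of the calls that have arrived by time $t$. In this larger filtration, the option $r$ calls marked by their service times have intensity $nu_r(s)\,ds\,G_r(dv)$.

Our error terms involve
\[
\omega(h)=\max_r\sup_{0\le s\le h}\|g_r(\cdot-s)-g_r\|_{L^1(\R)},\qquad
\ep_n=\omega(n^{-1/4})+n^{-1/5},\qquad \ell_n=\lceil\sqrt{\ep_n}\log n\rceil .
\]
Note that $G_r(h)\le\omega(h)$. We always have $\ep_n\to0$ and $\ell_n=o(\log n)$. The sequence $\ell_n$ is bounded if
\begin{equation}\label{eq:mod}
\omega(h)=O\big(\log^{-2}(1/h)\big),\qquad h\downarrow0 .
\end{equation}
This holds for every density of bounded variation, and for all gamma and Weibull densities.

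\subsection{Fluid Plans and Link Prices.}
A \emph{plan} is a measurable function $a:\R\to\R_+^{\cR}$ with $\sum_{r\in\cR_k}a_r=\la_k$ and $Ax^a\le q$, where $x^a=\bar G*a$. Its departure rate is $d^a=g*a$, so that $\dot x^a=a-d^a$ a.e. For link prices $y\ge0$ and $r\in\cR_k$, define
\[
\pi_k=\max_{r'\in\cR_k}(w_{r'}-m_{r'}\,y\cdot A_{r'}),\qquad \delta_r=\pi_k-w_r+m_r\,y\cdot A_r\ge0 .
\]
The options in $\cB=\{r:\delta_r=0\}$ are \emph{basic}, and the others are \emph{costly}. Put $\cB_k=\cB\cap\cR_k$. The links in $\cJ=\{j:y_j>0\}$ are \emph{saturated}, and $A_\cJ$ consists of their rows.

\begin{assumption}\label{as:fluid}
There are prices $y\neq0$ and a Lipschitz $T$-periodic plan $a^0$ with the following properties.
\begin{enumerate}[label=\roman*.]
\item For every $t$, we have $a_r^0(t)>0$ if and only if $r\in\cB$.
\item For every $t$, we have $(Ax^{a^0})_j(t)=q_j$ if and only if $j\in\cJ$.
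\item No saturated link is redundant: the rows $(A_{jr})_{r\in\cB}$, $j\in\cJ$, are linearly independent.
\end{enumerate}
\end{assumption}

Assumptions~\ref{as:model} and \ref{as:fluid} are in force from now on. For constant rates, consider the linear program
\begin{equation}\label{eq:LP}
\max\Big\{w\cdot a:\ a\ge0,\ \sum_{r\in\cR_k}a_r=\la_k,\ \sum_rA_{jr}m_ra_r\le q_j\Big\}.
\end{equation}
Every linear program with a finite optimum has a strictly complementary pair of primal and dual solutions \cite{GT}. For constant rates we take $(a^0,y)$ to be such a pair, so that i and ii hold automatically. The excluded case $y=0$ is trivial, since following $a^0$ then blocks an exponentially small fraction of calls.

The fluid value is $V=T^{-1}\int_0^Tw\cdot a^0dt$. A plan is \emph{optimal} if it uses only basic options and keeps every saturated link full at all times. The \emph{regret} of a policy is
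\[
\Gamma=\av{y\cdot Z+n\,\delta\cdot u}.
\]

\begin{lemma}\label{lem:id}
Every policy, feasible or not, satisfies $nV-\av{n\,w\cdot u}=\Gamma+y\cdot(nq-\lfloor nq\rfloor)$.
\end{lemma}
\begin{proof}
By the definition of $\delta$, we have $w\cdot u=\pi\cdot\la-\delta\cdot u+\sum_r(y\cdot A_r)m_ru_r$. By Lemma~\ref{lem:bern}, $\av{nm_ru_r}=\av{nx_r}=\av{X_r}$. Hence $\av{n\,w\cdot u}=n\av{\pi\cdot\la}+y\cdot\lfloor nq\rfloor-\Gamma$. The same computation for $a^0$ gives $V=\av{\pi\cdot\la}+y\cdot q$.
\end{proof}

The last term in Lemma~\ref{lem:id} is bounded, so it suffices to estimate regrets.

\subsection{The Volterra Kernel of the Network.}
The changes of admission rates that cost nothing form the space
\[
\cT=\Big\{v\in\R^{\cR}:\ v_r=0\text{ for }r\notin\cB,\ \sum_{r\in\cR_k}v_r=0\text{ for all }k\Big\}.
\]
Let $D=\dim\cT$, and let the columns of $P$ be a basis of $\cT$. For a matrix $B$ with columns $B_r$, $r\in\cR$, put
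\[
K_B(t)=B\diag(\bar G_r(t))P .
\]
Thus $K_{A_\cJ}$ is the response of the saturated links to costless changes.

\begin{definition}\label{def:SU}
Condition \textup{(S)} holds if $A_\cJ$ can be extended, by zero or more real rows, to a matrix $B$ with $D$ rows such that $\det K_B(0)\ne0$ and $\det\hat K_B(s)\ne0$ for $\re s\ge0$. Condition \textup{(U)} holds if the rows of $\hat K_{A_\cJ}(s)$ are linearly dependent for some $s$ with $\re s>0$.
\end{definition}

Under (S) we fix such a $B$, and we regard $\R^\cJ$ as a coordinate subspace of $\R^D$.

\begin{lemma}\label{lem:type}
Suppose that service is type-dependent. Then \textup{(S)} holds if $A_\cJ P$ has full row rank, and \textup{(U)} holds otherwise. For constant rates, the rank is full if and only if $y$ is the only optimal price vector of \eqref{eq:LP}.
\end{lemma}
\begin{proof}
Choose each column of $P$ with support in a single $\cR_k$. Then $\hat K_B(s)$ is $BP$ times a diagonal matrix with entries of the form $(1-\hat g_r(s))/s$, read as $m_r$ at $s=0$. These entries do not vanish for $\re s\ge0$, because $G_r$ has a density. If $A_\cJ P$ has full row rank, we can add rows to make $BP$ invertible. This proves the first claim.

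A dependence among the rows is a nonzero $\chi\in\R^\cJ$ such that $\chi\cdot A_r$ is constant on each $\cB_k$. For such $\chi$ and small $\ep$, the prices $y+\ep\chi$ are complementary to $a^0$, and hence optimal. Conversely, any other optimal $y'$ is complementary to $a^0$, so $y'-y$ is such a dependence.
\end{proof}

The next lemma recovers departure rates from occupancies.

\begin{lemma}\label{lem:obs}
Let \textup{(S)} hold. For each $h\in(0,1]$ there is a probability density $\nu_h$ on $\R_+$ such that every measurable $v:\R\to[-\bar\la,\bar\la]^{\cR}$ satisfies
\[
|\bar G*v|+|g*v|\le C(\omega(h)+h)+\frac Ch\,\nu_h*\big(|B(\bar G*v)|+\dist(v,\cT)\big).
\]
The constant $C$ does not depend on $h$.
\end{lemma}
\begin{proof}
Write $v=P\xi+v'$ with $v'\perp\cT$. Then $K_B*\xi=B(\bar G*v)-B(\bar G*v')$. Let $f$ be $\bar G_r$ or $g_r$, and put $f_h=f*h^{-1}\1_{[0,h]}$. We have
\[
\|f-f_h\|_1\le\omega(h)+2h,\qquad \|f_h+f_h'\|_1\le C/h,\qquad f_h=(f_h+f_h')*\mathsf e .
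\]
Lemma~\ref{lem:PW} gives $f_h*\xi=(f_h+f_h')*\varrho*(K_B*\xi)$. So $f_h*v_r$ is a sum of convolutions of $B(\bar G*v)$ and of $v'$ with integrable kernels of total mass at most $C/h$. Let $\nu_h$ be the normalized sum of the absolute values of all these kernels.
\end{proof}

\begin{remark}\label{rk:pert}
Suppose that constant rates satisfy Assumption~\ref{as:fluid} and (S). Then so do all Lipschitz periodic rates within a fixed uniform distance of them, whatever the period. Indeed, let $\tilde a$ put the perturbation of each $\la_k$ on one basic option, and set $\phi=-B(\bar G*\tilde a)$. The function $\xi=\varrho*(\phi+\phi')$ is small, periodic and Lipschitz, and it solves $K_B*\xi=\phi$. The required plan is $a^0+\tilde a+P\xi$.
\end{remark}

\subsection{Regular and Irregular Completions.}
Hazard rates may be unbounded, so ages can make some completions nearly predictable. Call the completion of an option $r$ call at age $v$ \emph{regular} if $\mu_r(v)\le\sqrt n$, and \emph{irregular} otherwise. Put $\mu_r^n=\mu_r\1_{\{\mu_r\le\sqrt n\}}$. The $\cF_t$-intensity $R_r(t)$ of the regular completions is the sum of $\mu_r^n$ over the ages of the option $r$ calls in service.

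\begin{lemma}\label{lem:count}
The following hold for every policy and every $t\ge0$.
\begin{enumerate}[label=(\roman*),wide,labelindent=0pt]
\item $\E|X(t)-nx(t)|\le C\sqrt n$ and $\E|R(t)-nd(t)|\le Cn\ep_n$.
\item Call $t$ \emph{exceptional} if $|X(t)-nx(t)|>n^{11/20}$ or $|R(t)-nd(t)|>C_0n\ep_n$. For a suitable constant $C_0$, this event has probability $\iota_n$.
\item $X_r(t)$ is bounded by a Poisson variable of mean at most $Cn$. The completions of option $r$ lie in a Poisson process of rate at most $Cn$. The irregular ones lie in a Poisson process of rate at most $Cn\ep_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\mu_r>\sqrt n$, then $g_r>2n^{1/4}$ or $\bar G_r<2n^{-1/4}$. The moving average of $g_r$ over intervals of length $n^{-1/4}$ is at most $n^{1/4}$. So the first set has $G_r$-measure at most $2\omega(n^{-1/4})$. The second has $G_r$-measure at most $2n^{-1/4}$. Therefore
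\begin{equation}\label{eq:irr}
\int g_r\1_{\{\mu_r>\sqrt n\}}\le2\ep_n .
\end{equation}
For (iii), apply the marking and mapping theorems to all arrivals of the relevant type, marked by their potential service times for option $r$.

For (i) and (ii), use Lemma~\ref{lem:bern} in the filtration $\cG$. For $X_r$, take $\varphi(s,v)=\1_{\{s\le t<s+v\}}$, with $b=1$ and $\sigma^2=m_r$. For $R_r$, take $\varphi(s,v)=\mu_r^n(t-s)\1_{\{s\le t<s+v\}}$, with $b=\sigma^2=\sqrt n$ and deviation $n^{4/5}$. By \eqref{eq:irr}, the compensator in the second case is within $2\bar\la n\ep_n$ of $nd_r(t)$.
\end{proof}

\section{Optimal Reward for Networks with Dynamic Routing}\label{sec:dyn}

\subsection{Safety Margins.}
Let $\cD=[0,\bar\la]^{\cR}$. For $p\in\R^\cJ$, put $p\cdot A_r=\sum_{j\in\cJ}p_jA_{jr}$ and $\alpha_k(p)=\min_{r\in\cB_k}p\cdot A_r$. For $d\in\cD$, define
\begin{equation}\label{eq:H}
H(t,d,p)=\sum_k\la_k(t)\big(e^{\alpha_k(p)}-1\big)+\sum_rd_r\big(e^{-p\cdot A_r}-1\big).
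\end{equation}
This is the exponential growth rate of the $p$-weighted occupancy when every call takes its lightest basic option. For $z\in\R_+^\cJ$, let $\Sigma(z)=\{p\in\R_+^\cJ:p\cdot z\le1\}$. We call $z$ \emph{safe} for $(t,d)$ if $H(t,d,\cdot)\le0$ on $\Sigma(z)$. Define
\begin{align}
\kappa(t,d)&=\inf\{y\cdot z:\ z\text{ is safe for }(t,d)\}\in[0,\infty],\label{eq:kappa}\\
\kappa^*&=\inf_{a\text{ optimal}}\ \limsup_{S\to\infty}\frac1S\int_0^S\kappa(t,d^a(t))\,dt .\label{eq:kstar}
\end{align}
If $z$ is not safe, then $H(t,d,p)>0$ for some $p\ge0$ with $p\cdot z<1$. The safe triples $(t,d,z)$ therefore form a closed set. It follows that $\kappa$ is lower semicontinuous, and that the infimum in \eqref{eq:kappa} is attained when it is finite.

\subsection{Lower Bound on Idle Capacity.}
Fix $p\in\R_+^\cJ$ with $\max_k\alpha_k(p)>0$, and define
\[
\vt_p(t,d)=\min\{\vt\ge1:\ \psi(\vt)\ge0\},\qquad\psi(\vt)=H(t,d,\vt p).
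\]
We have $\psi(0)=0$ and $\psi''\ge c$ on $\R_+$, so $\psi(\vt)/\vt$ has derivative at least $c/2$. Hence $\vt_p$ is a bounded Lipschitz function of $(\la(t),d)$, and $\psi'(\vt_p)\ge c/2$. These facts hold uniformly when the arrival rates range over a compact set of positive vectors.

\begin{proposition}\label{prop:idle}
For every $\eta>0$ there is a constant $C$ such that every feasible policy satisfies
\[
\av{\Big(\frac{\log n}{\vt_p(t,d(t))}-p\cdot Z(t)\Big)^+}\le\eta\av{n\,\delta\cdot u}+C\ell_n .
\]
\end{proposition}
\begin{proof}
Write $Y=p\cdot Z\ge0$, $\vt_t=\vt_p(t,d(t))$, $\ell=\ell_n$ and $\beta=\max_rp\cdot A_r$. We study the window $(t,t+\Delta]$, where $\Delta=C_1(\log n)/n$ and $C_1$ is chosen below. On this window $\la$ and $d$ vary by at most $C\ep_n$. Note also that $\ep_n\log n\le\ell$.

\smallskip
\noindent\emph{Comparison with a random walk.}
Condition on $\cF_t$. Give each call in service two independent clocks, run at its current age. The regular clock is a Poisson process of rate $\mu_r^n$. The irregular clock rings once, with hazard rate $\mu_r-\mu_r^n$. The call completes at the first ring of either clock.

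The regular clocks of option $r$ add up to a Poisson process with an $\cF_t$-measurable rate $R_r^t(s)$. Split it into a part of rate $R_r^t(s)\wedge nd_r(t)$ and a remainder. Add independent points to the first part to obtain a Poisson process $\Pi_r$ of rate $nd_r(t)$. Let $Q$ be the total number of remainder points and irregular rings in the window.

We claim that $\E Q\le C\ep_n\log n$. The rate $R_r^t(s)$ exceeds $R_r(s)$ by at most $\sqrt n$ times the number of completions in the window. By Lemma~\ref{lem:count}, the mean number of remainder points is thus at most $C\Delta(n\ep_n+n^{3/2}\Delta)\le C\ep_n\log n$. An irregular ring is an actual irregular completion with conditional probability at least $e^{-\sqrt n\Delta}\ge1/2$. So Lemma~\ref{lem:count}(iii) gives the same bound for irregular rings, and the claim follows. Call $t$ \emph{typical} if $\E[Q\mid\cF_t]\le\ell/2$. Markov's inequality gives
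\begin{equation}\label{eq:typ}
(\log n)\,\PP(t\text{ is not typical})\le C\ell .
\end{equation}

Next, consider the type $k$ arrivals in the window whose potential service times all exceed $\Delta$. Thin them to a Poisson process $\Pi_k'$ of constant rate $n\la_k'$, where $\la_k'=\la_k(t)-C\ep_n$. Put
\[
W(s)=\sum_k\alpha_k(p)\,\Pi_k'(t,s]-\sum_r(p\cdot A_r)\,\Pi_r(t,s].
\]
Given $\cF_t$, this is a compound Poisson process independent of $Q$. Each other arrival in the window makes a nonpositive net contribution to $Y(s)-Y(t)$. Therefore
\begin{equation}\label{eq:dom}
Y(s)\le Y(t)-W(s)+\beta Q\qquad\text{if no costly option is chosen in }(t,s].
\end{equation}

\smallskip
\noindent\emph{Forcing a costly decision.}
Suppose that $t$ is typical and $Y(t)\le\log n$. Put $t'=t+\ell/n$. With conditional probability at least $e^{-C\ell}$, we have $Q\le\ell$ and $W(t')\ge\beta\ell+3$. For the latter it suffices that $(t,t']$ contains no point of any $\Pi_r$, and $O(\ell)$ points of one $\Pi_k'$ with $\alpha_k(p)>0$.

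Let $\vt'$ be defined like $\vt_t$, but with the rates $\la'$. Then $1\le\vt'\le\vt_t+C\ep_n$. Tilt the process $W-W(t')$ exponentially with parameter $\vt'$. Under the tilted law, its drift is at least $cn$ and its variance per unit time is at most $Cn$. Moreover, $e^{-\vt'(W-W(t'))}$ is a supermartingale, so the process reaches $-2$ with probability at most $e^{-2}$. If $C_1$ is large, Chebyshev's inequality now shows that, with tilted probability at least $1/2$, the process exceeds $Y(t)$ by time $t+\Delta$ and before reaching $-2$. At that passage time, the density of the original law with respect to the tilted law is at least $e^{-\vt'(Y(t)+\beta)}$.

Let $\tau(t)$ be the time of the first costly decision after $t$. Define
\[
E_t=\{\tau(t)\le t+\Delta,\ \text{and }Y(s)\le Y(t)-1\text{ for all }s\in[t',\tau(t))\}.
\]
By \eqref{eq:dom} and $Y\ge0$, the events just described imply $E_t$. Hence
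\begin{equation}\label{eq:force}
\PP(E_t\mid\cF_t)\ge e^{-C_2\ell-\vt_tY(t)}\qquad\text{if $t$ is typical and }Y(t)\le\log n .
\end{equation}

\smallskip
\noindent\emph{Counting.}
Let $b_t=(\log n-C_3\ell)/\vt_t$ and $\phi_t=(b_t-Y(t))^+$. If $\phi_t>0$, then $Y(t)\le\log n$ and $e^{\vt_tY(t)}\le ne^{-C_3\ell-\phi_t}$. So \eqref{eq:force} gives
\begin{equation}\label{eq:phi}
\E[\phi_t;\ t\text{ typical}]\le ne^{(C_2-C_3)\ell}\,\E\big[\phi_te^{-\phi_t};E_t\big].
\end{equation}
Fix a costly decision time $\tau$ and an integer $i$. Consider the times $t$ for which $E_t$ occurs, $\tau(t)=\tau$ and $Y(t)\in[i,i+1)$. Two such times are less than $\ell/n$ apart, since otherwise $Y$ would be below $i$ at the later one. Also, $b_t$ varies by at most $C\ell$ on $[\tau-\Delta,\tau]$. So the suprema of $\phi_te^{-\phi_t}$ over these sets of times have sum over $i$ at most $C\ell$. If $N(S)$ counts the costly decisions up to time $S$, it follows that
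\[
\int_0^S\phi_te^{-\phi_t}\1_{E_t}\,dt\le C\ell^2N(S+1)/n .
\]
We have $\E N(S)\le C\,\E\int_0^Sn\,\delta\cdot u\,dt$. By \eqref{eq:typ} and \eqref{eq:phi},
\[
\av\phi\le C\ell^2e^{(C_2-C_3)\ell}\av{n\,\delta\cdot u}+C\ell .
\]
Since $\ell\ge1$, a large $C_3$ makes the coefficient at most $\eta$. Finally, $(\log n/\vt_t-Y(t))^+\le\phi_t+C_3\ell$.
\end{proof}

\begin{proposition}\label{prop:lower}
We have $\liminf_n(nV-V_n)/\log n\ge\kappa^*$.
\end{proposition}
\begin{proof}
Suppose that, along a subsequence, feasible policies have regret at most $\gamma\log n$ with $\gamma<\infty$. We show that $\kappa^*\le\gamma$.

Let $\mathbb T=\R/T\mathbb Z$, and let $f<\kappa$ be continuous on $\mathbb T\times\cD$. The set of triples $(t,d,z)$ with $y\cdot z\le f(t,d)$ is compact and contains no safe triple. At each of its points, some $p\ge0$ has $H(t,d,p)>0$ and $p\cdot z<1$. For this $p$ we have $\max_k\alpha_k(p)>0$ and $\vt_p(t,d)=1$. By compactness, there are finitely many vectors $p_i$ and a constant $C$ such that
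\[
f(t,d)\le y\cdot z+C\sum_i\Big(\frac1{\vt_{p_i}(t,d)}-p_i\cdot z\Big)^+\qquad\text{for all }(t,d,z).
\]
Put $z=(Z_j(t)/\log n)_{j\in\cJ}$ and apply Proposition~\ref{prop:idle} with small $\eta$. This gives
\begin{equation}\label{eq:fbound}
\av{f(t,d(t))}\le\gamma+o(1).
\end{equation}

Now consider pairs $(t,v)$ with $t\in\mathbb T$ and $v:\R\to\cD$ measurable. With the weak-star topology on $v$, they form a compact metrizable space on which time shifts act continuously. The formula $\int\Psi\,d\mathsf m_n=\av{\Psi(t,u(t+\cdot))}$, for continuous $\Psi$, defines a shift-invariant probability measure. Let $\mathsf m$ be a limit point of these measures.

For $\mathsf m$-almost every $(t,v)$, the function $v(\cdot-t)$ is an optimal plan. Indeed, the constraints $\sum_{r\in\cR_k}v_r=\la_k(t+\cdot)$ on $\R_+$ define a closed set that carries every $\mathsf m_n$. The maps $v\mapsto\int_0^1\delta\cdot v$ and $v\mapsto(\bar G*v)(0)$ are continuous. By the regret bound and Lemma~\ref{lem:count}(i), the averages of $\delta\cdot u$ and of $((Ax)_j-q_j)^+$ tend to zero. So does the average of $|(Ax)_j-q_j|$ for $j\in\cJ$. Invariance extends the limiting constraints to all times.

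The map $v\mapsto(g*v)(0)$ is also continuous, and $\kappa$ is an increasing limit of functions $f$ as above. So \eqref{eq:fbound} yields $\int\kappa(t,(g*v)(0))\,d\mathsf m\le\gamma$. By Birkhoff's ergodic theorem, the long-run average of $\kappa$ along some optimal plan is at most $\gamma$.
\end{proof}

\subsection{Interior Plans.}
Condition (S) is assumed in this subsection and the next. An optimal plan $a$ is \emph{interior} if it is Lipschitz, and if the functions $a_r$ for $r\in\cB$ and $q_j-(Ax^a)_j$ for $j\notin\cJ$ are bounded away from zero. The plan $a^0$ is interior. For an interior plan and $p\in\R^D$, define
\[
H^a(t,p)=\sum_k\la_k(t)\Big(\exp\min_{r\in\cB_k}p\cdot B_r-1\Big)+\sum_rd_r^a(t)\big(e^{-p\cdot B_r}-1\big)-p\cdot B\big(a(t)-d^a(t)\big).
\]
Since $A_\cJ(a-d^a)=A_\cJ\dot x^a=0$, this equals $H(t,d^a(t),p)$ for $p\in\R^\cJ$.

\begin{lemma}\label{lem:local}
For an interior plan $a$, there are $c,\rho_0>0$ such that $H^a(t,p)\le-c|p|$ for all $t$ and all $|p|\le\rho_0$.
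\end{lemma}
\begin{proof}
Up to $O(|p|^2)$, the value $H^a(t,p)$ is the minimum of $p\cdot B(u-a(t))$ over all ways $u$ of dividing the arrival rates among basic options. These include $u=a(t)+P\xi$ for all $\xi$ in a fixed ball about zero. The matrix $BP=K_B(0)$ is invertible, so the minimum is at most $-c|p|$.
\end{proof}

For a constant vector $\bar z$ with large entries, we thus have $H^a(t,p)\le-c|p|$ on $\Sigma(\bar z)$. In particular, $\kappa^*<\infty$.

\begin{lemma}\label{lem:margin}
For every $\ep\in(0,1)$ there are an interior plan $a$, a constant $\gamma>0$, and a bounded, Lipschitz, piecewise linear function $z:\R_+\to[\ep,\infty)^\cJ$ such that
\[
H^a(t,p)\le-\gamma|p|\ \text{ on }\Sigma(z(t)),\qquad
\limsup_{S\to\infty}\frac1S\int_0^Sy\cdot z\,dt\le(1+\ep)(\kappa^*+\ep)+\ep|y| .
\]
\end{lemma}
\begin{proof}
Choose an optimal plan $a^1$ that attains \eqref{eq:kstar} within $\ep$. Write $H^i(p)=H(t,d^{a^i}(t),p)$ for $i=0,1$. Constants below may depend on $\ep$.

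Let $z^1$ be safe for $(t,d^{a^1}(t))$, and put $z'=(1+\ep)z^1+\ep(1,\dots,1)$. Take $p\in\Sigma(z')$, so that $|p|\le1/\ep$, and let $\alpha=\max_k\alpha_k(p)$. The function $\theta\mapsto H^1(\theta p)$ vanishes at $0$ and is nonpositive at $1+\ep$. Its second derivative is at least $c\alpha^2$. Hence $H^1(p)\le-c\alpha^2$.

Every saturated link is used by a basic option, and $d_r^{a^0}\ge c$ on $\cB$. This gives $H^0(p)\le C\alpha-c|p|$. Combining it with Lemma~\ref{lem:local} for $|p|\le\rho_0$, we obtain $H^0(p)\le C\alpha^2-c|p|$. So, for a small $\eta>0$ that does not depend on $t$ or $z^1$,
\begin{equation}\label{eq:mix}
(1-\eta)H^1(p)+\eta H^0(p)\le-c|p|\qquad\text{on }\Sigma(z').
\end{equation}

Define $a=a^0+(1-\eta)\,h^{-1}\1_{[0,h]}*(a^1-a^0)$. This function is Lipschitz, satisfies the equality constraints of an optimal plan, and has $a_r\ge\eta a_r^0-Ch$ on $\cB$. As $h\to0$, the functions $x^a$ and $d^a$ converge uniformly to those of $\eta a^0+(1-\eta)a^1$. So $a$ is interior for small $h$. The function $H$ is affine in $d$, and for $|p|\le1/\ep$ it is $C|p|$-Lipschitz in $(t,d)$. By \eqref{eq:mix}, there are therefore $h,h',\gamma>0$ such that $H^a(s,p)\le-\gamma|p|$ on $\Sigma(z')$ whenever $|s-t|\le2h'$.

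In each cell $[ih',(i+1)h')$, choose a time $t$ at which $\kappa(t,d^{a^1}(t))$ is at most its average over the cell. Let $z^{(i)}$ be the vector $z'$ obtained from a cheapest safe $z^1$ at that time. Replace $z^{(i)}$ by the vector $\bar z$ for the plan $a$ if $y\cdot\bar z<y\cdot z^{(i)}$, and decrease $\gamma$ if necessary. The vectors $z^{(i)}$ are now bounded. Interpolate linearly, with $z(ih')=z^{(i)}$. On the $i$-th cell, $\Sigma(z(t))\subset\Sigma(z^{(i)})\cup\Sigma(z^{(i+1)})$. Both assertions follow.
\end{proof}

\subsection{A Link Price Policy.}\label{sec:policy}
Fix an interior plan $a$ and a Lipschitz target $b^n:\R_+\to\R_+^\cJ$ with $|b^n|+|\dot b^n|\le C\log n$. Define
\[
\zeta(t)=B\big(X(t)-nx^a(t)\big)+b^n(t).
\]
For $j\in\cJ$, the coordinate $\zeta_j$ is the shortage of free capacity relative to the target, up to rounding:
\begin{equation}\label{eq:zeta}
|\zeta_j-(b_j^n-Z_j)|\le1 .
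\end{equation}
A \emph{potential} is a function $\Phi(t,\zeta)$, independent of $n$, that is piecewise smooth in $t$ and convex in $\zeta$. We require that its gradient $\nabla\Phi$ in $\zeta$ is bounded and uniformly Lipschitz in $\zeta$, and that
\begin{equation}\label{eq:pot}
c|\zeta|-C\le\Phi\le C(1+|\zeta|),\qquad|\partial_t\Phi|\le C(1+|\zeta|),\qquad H^a(t,\nabla\Phi)\le-c|\nabla\Phi| .
\end{equation}
For a constant $L\ge1$, put $\Phi_L(t,\zeta)=L\Phi(t,\zeta/L)$.

The \emph{price policy} runs in cycles of length $n^3$. During the first $n$ time units of a cycle it uses $u=a$. After that, it gives each type $k$ call an option $r\in\cB_k$ that minimizes $p(t)\cdot B_r$, where $p(t)=\nabla\Phi_L(t,\zeta(t-))$. The opening stretch of each cycle serves only to start the system and to recover from extremely rare events. A time is \emph{settled} if it is not in the first $n+1$ time units of a cycle.

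This policy ignores the capacity constraints. We make it feasible by running it in a \emph{shadow network} without capacity limits. The real network copies a decision if the call fits in the shadow free capacity of the links that it uses. Otherwise the call \emph{overflows}: it is rejected, and the controller simulates its service in the shadow network. The calls carried by the real network form a subset of the shadow calls, so this rule is feasible. Let $Z$ refer to the shadow network, in which $\delta\cdot u=0$. Lemma~\ref{lem:id} bounds the regret of the real network by
\begin{equation}\label{eq:shadow}
\av{y\cdot Z}+C\,(\text{long-run overflow rate})+C .
\end{equation}
Unsettled times have density $O(n^{-2})$, so they contribute $O(1/n)$ to \eqref{eq:shadow}. Let $A^*=1+\max_r|A_r|$. An overflow at link $j$ requires $Z_j<A^*$.

\begin{proposition}\label{prop:policy}
Let $L$ be a sufficiently large constant, and let $\eta\in(0,1)$. Under the price policy, the following hold at every settled time $t$.
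\begin{enumerate}[label=(\roman*),wide,labelindent=0pt]
\item $\PP(\Phi_L(t,\zeta(t))\ge s)\le Ce^{-(1-\eta)s}+\iota_n$ for all $s\ge0$, and $\E|\zeta(t)|\le C$.
\item Outside an event of probability $\iota_n$, we have $|B(x(t)-x^a(t))|\le Cn^{-9/20}$ and $Z_j(t)\ge A^*$ for all $j\notin\cJ$.
\end{enumerate}
\end{proposition}
\begin{proof}
Consider a cycle $[t_1-n,t_2)$. Put $v=u-a$, which takes values in $\cT$ at nonnegative times. Let $e=|\bar G*v|+|g*v|$, which is continuous. For a small constant $\ep_0$, define
\[
\sigma=t_2\wedge\inf\{t\ge t_1:e(t)\ge\ep_0\}.
\]
Since $v$ is bounded and vanishes on $[t_1-n,t_1)$, for any $h_0\in(0,1]$ we have the deterministic bounds
\begin{equation}\label{eq:start}
e(t_1)=o(1),\qquad|\bar G*v|\le Ch_0+o(1)\ \text{ on }[t_1-n/2,\,t_1+h_0].
\end{equation}
The constants are chosen in the order $L,\ep_0,h_0$.

\smallskip
\noindent\emph{The drift.}
Let $\Delta_r^\pm=\Phi_L(t,\zeta\pm B_r)-\Phi_L(t,\zeta)=\pm p\cdot B_r+O(1/L)$. Apart from irregular completions, the $\cF_t$-drift of $e^{\Phi_L}$ is $\Lambda e^{\Phi_L}$, where
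\[
\Lambda=\partial_t\Phi_L+p\cdot\big(\dot b^n-nB(a-d^a)\big)+n\sum_ru_r(e^{\Delta_r^+}-1)+\sum_rR_r(e^{\Delta_r^-}-1).
\]
We always have $\Lambda\le C(n+\sqrt n|X|)$. At a nonexceptional time in $[t_1,\sigma)$, we have $|\zeta|+|R-nd^a|\le C\ep_0n$, and so
\[
\Lambda\le n\big(H^a(t,p)+C/L+C\ep_0\big).
\]
By convexity and \eqref{eq:pot}, $|\nabla\Phi|$ is bounded away from zero outside a fixed ball. Hence there are $\gamma,C_1>0$, independent of $L$, such that $H^a(t,p)\le-4\gamma$ when $|\zeta|\ge C_1L$. Take $L$ large and $\ep_0$ small. At a nonexceptional time in $[t_1,\sigma)$, we then have $\Lambda\le-2\gamma n$ if $|\zeta|\ge C_1L$. Otherwise $\Lambda\le Cn$ and $\Phi_L\le C$.

\smallskip
\noindent\emph{Removing the irregular part.}
Let $N(t)$ count the irregular completions in $(t_1,t]$. For a large constant $C_2$, define
\begin{gather*}
I(t)=C_2N(t)+C_2\int_{t_1}^t\1_{\{s\text{ exceptional}\}}\big(n+\sqrt n|X(s)|\big)ds,\\
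\Xi(t)=\sup_{t_1\le s\le t}\big(I(t)-I(s)-\gamma n(t-s)\big),\qquad F(t)=\exp\big(\Phi_L(t,\zeta(t))-\Xi(t)\big).
\end{gather*}
Then $\Xi\ge0$ and $d\Xi\ge dI-\gamma n\,dt$. So irregular completions do not increase $F$, and the drift of $F$ on $[t_1,\sigma)$ is at most $-\gamma nF+Cn$. Apply this to $e^{\gamma n(t-t_1)}F(t)$ stopped at $\sigma$. Localization and Fatou's lemma give
\[
\E\big[F(t)\1_{\{t\le\sigma\}}\mid\cF_{t_1}\big]\le e^{-\gamma n(t-t_1)}F(t_1)+C .
\]
If $t_1$ is not exceptional, then $F(t_1)\le e^{o(n)}$ by \eqref{eq:start}. In that case the right side is at most $C$ for $t\ge t_1+h_0$.

By Lemma~\ref{lem:count} and the Cauchy--Schwarz inequality, the integral in $I(t_2)$ has mean $\iota_n$. For each option, read the Poisson process that contains its irregular completions backward from $t$, and call it $N_r'$. Its rate is $o(n)$. So, for every fixed $\theta>0$ and large $n$, the process $\exp\big(\theta(C_2N_r'(s)-\gamma ns/|\cR|)\big)$ is a supermartingale in its own filtration. The maximal inequality with $\theta=|\cR|/\eta$ gives $\PP(\Xi(t)\ge1+\eta s)\le Ce^{-s}+\iota_n$. Together with Markov's inequality for $F$, this yields
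\begin{equation}\label{eq:tail}
\PP\big(\Phi_L(t,\zeta(t))\ge s,\ t\le\sigma\big)\le Ce^{-(1-\eta)s}+\iota_n,\qquad t\in[t_1+h_0,t_2].
\end{equation}

\smallskip
\noindent\emph{Closing the argument.}
At a nonexceptional time with $\Phi_L<\sqrt n$, we have $|B(\bar G*v)|\le Cn^{-9/20}$. The function $\bar G*v$ is uniformly Lipschitz. Apply \eqref{eq:tail} with $s=\sqrt n$ on a grid of mesh $1/n$, which has $O(n^4)$ points. Outside an event of probability $\iota_n$, it follows that
\[
|B(\bar G*v)|\le Cn^{-9/20}\qquad\text{on }[t_1+h_0,\sigma].
\]
On this event, Lemma~\ref{lem:obs} and \eqref{eq:start} give, for every fixed $h$,
\[
e(\sigma)\le C(\omega(h)+h)+\frac Ch\Big(h_0+o(1)+\int_{n/2}^\infty\nu_h\Big).
\]
Choose $h$ and then $h_0$ so that the right side is below $\ep_0$ for large $n$. By the continuity of $e$, this forces $\sigma=t_2$. Thus $\PP(\sigma<t_2)=\iota_n$, and \eqref{eq:tail} gives the tail bound in (i). The bound on $\E|\zeta|$ follows from it, because $\E|\zeta|^2\le Cn^2$ by Lemma~\ref{lem:count}(iii). The first part of (ii) has also been proved. The second part holds at nonexceptional times before $\sigma$, provided that $\ep_0$ is small compared with the slack of the plan $a$.
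\end{proof}

\begin{proposition}\label{prop:upper}
Under \textup{(S)}, we have $\limsup_n(nV-V_n)/\log n\le\kappa^*$.
\end{proposition}
\begin{proof}
Take $a$, $\gamma$ and $z$ from Lemma~\ref{lem:margin}. For small $\rho>0$, put
\[
\Phi(t,\zeta)=\log\Big(\sum_{j\in\cJ}e^{\zeta_j/z_j(t)}+\sum_{i=1}^D\big(e^{\rho\zeta_i}+e^{-\rho\zeta_i}\big)\Big).
\]
Its gradient $p$ is within distance $\rho$ of some $p'\in\Sigma(z(t))$. If $|p|\le\rho_0$, Lemma~\ref{lem:local} gives $H^a(t,p)\le-c|p|$. Otherwise $|p'|\ge\rho_0/2$, and $H^a(t,p)\le-\gamma\rho_0/2+C\rho\le-\gamma\rho_0/4$. The remaining conditions on a potential are immediate.

Let $\eta\le1/2$ and $b^n=(1+2\eta)z\log n$. If $Z_j<A^*$ for some $j\in\cJ$, then by \eqref{eq:zeta},
\[
\Phi_L\ge\zeta_j/z_j\ge(1+2\eta)\log n-C .
\]
Since $(1-\eta)(1+2\eta)\ge1$, Proposition~\ref{prop:policy} shows that the overflow rate is bounded. It also gives $\av{y\cdot Z}\le\av{y\cdot b^n}+C$. Insert these bounds in \eqref{eq:shadow}, and let $n\to\infty$ and then $\eta,\ep\to0$.
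\end{proof}

\subsection{The Square-Root Case.}

\begin{proposition}\label{prop:sqrt}
\textup{(i)} We always have $nV-V_n\le C\sqrt n$. \textup{(ii)} Under \textup{(U)}, we have $nV-V_n\ge c\sqrt n$.
\end{proposition}
\begin{proof}
\emph{Part (i).}
Offer options at random with the rates $a^0$, and reject a call only if it does not fit. The offered reward rate is $nV$, so we must bound the rate of such blocked calls. Let $\tilde X$ count all offered calls, as if none were blocked. Choose $h>0$ with $G_r(h)\le1/2$ for all $r$.

Fix an interval of length $h$ and a link $j$. Consider the calls blocked at $j$ in this interval whose service times exceed $h$. All of them are counted in $\tilde X-X$ at the last time in the interval when $j$ blocks a call. At that time $Z_j<A^*$. So their number is at most $C+\sup((A\tilde X)_j-nq_j)^+$, with the supremum taken over the interval.

We have $\E(A\tilde X)_j\le nq_j$. On the interval, each $\tilde X_r$ is a Poisson variable plus a Poisson arrival process minus a Poisson departure process. Doob's inequality therefore bounds the expected supremum by $C\sqrt n$. Whether a call is blocked does not depend on its own service time. So the expected number of all blocked calls in the interval is $O(\sqrt n)$ as well.

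\smallskip
\noindent\emph{Part (ii).}
Let $\chi\hat K_{A_\cJ}(s_0)=0$, where $\chi\in\mathbb C^\cJ$ is nonzero and $\sigma_0=\re s_0>0$. This means that
\[
\beta_r=(\chi\cdot A_r)\big(1-\hat g_r(s_0)\big)/s_0
\]
is constant on each $\cB_k$. By Assumption~\ref{as:fluid}.iii and $|\hat g_r(s_0)|<1$, this constant is nonzero for some type $k_0$.

For a feasible policy, put $U_t=\int_0^\infty e^{-s_0s}\chi\cdot Z(t+s)ds$. An option $r$ call that arrives at time $t+s$ with service time $v$ contributes $-\varphi_r(s,v)$ to $U_t$, where
\[
\varphi_r(s,v)=(\chi\cdot A_r)e^{-s_0s}(1-e^{-s_0v})/s_0 .
\]
All other contributions are $\cG_t$-measurable. Let $M_t$ be the compensated sum of the $\varphi_r$ over the calls that arrive after $t$. The compensator is $n\int_0^\infty e^{-s_0s}\sum_r\beta_ru_r(t+s)ds$. Since $\beta$ is constant on each $\cB_k$, this is a deterministic number plus a term $U_t'$ with
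\[
|U_t'|\le C\int_0^\infty e^{-\sigma_0s}\,n\,\delta\cdot u(t+s)\,ds .
\]
Thus $M_t+U_t+U_t'$ is $\cG_t$-measurable, while $\E[M_t\mid\cG_t]=0$. It follows that $\E|M_t|\le2\E|U_t+U_t'|$, and hence $\av{|M|}\le C\Gamma$.

We have $\chi\cdot A_r\ne0$ for all $r\in\cB_{k_0}$, and $\sum_{r\in\cB_{k_0}}u_r\ge\la_{k_0}-C\,\delta\cdot u$. So Lemma~\ref{lem:bern}, applied to real and imaginary parts, gives $\av{|M|^2}\ge cn-C\Gamma$ and $\av{|M|^4}\le Cn^2$. By H\"older's inequality,
\[
cn-C\Gamma\le\av{|M|}^{2/3}\av{|M|^4}^{1/3}\le C\,\Gamma^{2/3}n^{2/3}.
\]
Therefore $\Gamma\ge c\sqrt n$.
\end{proof}

Propositions~\ref{prop:lower}, \ref{prop:upper} and \ref{prop:sqrt} together prove the main result.

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{as:model} and \ref{as:fluid} hold.
\begin{enumerate}[label=(\roman*),wide,labelindent=0pt]
\item Under \textup{(S)}, the constant $\kappa^*$ in \eqref{eq:kstar} is finite, and
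\[
V_n=nV-(\kappa^*+o(1))\log n .
\]
\item Under \textup{(U)}, we have $c\sqrt n\le nV-V_n\le C\sqrt n$ for all large $n$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:dich}
Suppose in addition that the rates are constant and service is type-dependent. Then case \textup{(i)} occurs if \eqref{eq:LP} has unique optimal link prices, and case \textup{(ii)} occurs otherwise. If both the prices and the primal solution $a^0$ are unique, then $\kappa^*=\kappa(0,a^0)$. This constant depends on the service distributions only through their means.
\end{corollary}
\begin{proof}
The first assertion follows from Lemma~\ref{lem:type}. If $a^0$ is also unique, then $\hat K_{A_\cJ}(0)$ is injective, so $D=|\cJ|$ and $B=A_\cJ$. For any optimal plan $a$, apply Lemma~\ref{lem:obs} to $a-a^0$ and let $h\to0$. This gives $d^a=d^{a^0}=a^0$.
\end{proof}

\begin{remark}
We have $\kappa^*>0$ exactly when some type has no basic option that avoids the saturated links. In that case $H(t,d,p)>0$ for $p=(\theta,\dots,\theta)$ and large $\theta$, uniformly in $(t,d)$. Otherwise $H\le0$ on $\R_+^\cJ$, and $z=0$ is safe.
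\end{remark}

\section{Optimal Reward for Networks with Fixed Routing}\label{sec:fixed}

\subsection{Setup.}
Suppose that each type $k$ has just one route besides rejection. We give both options the same service distribution, and we index the route by $k$. A type is \emph{preferred} if only its route is basic, and \emph{marginal} if both of its options are basic. The fluid solution rejects the remaining types.

\begin{assumption}\label{as:fixed}
The columns of $A_\cJ$ that belong to the marginal types form an invertible square matrix.
\end{assumption}

By Lemma~\ref{lem:type}, condition (S) then holds with $B=A_\cJ$. For constant rates, Assumption~\ref{as:fixed} holds whenever \eqref{eq:LP} has unique primal and dual solutions.

Write $d^0=d^{a^0}$. For $j\in\cJ$, let $\theta_j(t)$ be the positive root $\theta$ of
\begin{equation}\label{eq:theta}
\sum_{k\text{ preferred}}\la_k(t)\big(e^{\theta A_{jk}}-1\big)=\sum_kd_k^0(t)\big(1-e^{-\theta A_{jk}}\big).
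\end{equation}
Put $1/\theta_j=0$ if no preferred type uses link $j$. Equation \eqref{eq:theta} says that $H(t,d^0(t),\theta e_j)=0$, where $e_j$ is the unit vector. With $\rho_0$ from Lemma~\ref{lem:local}, we therefore have
\begin{equation}\label{eq:thetavt}
\theta_j(t)=\rho_0\,\vt_{\rho_0e_j}(t,d^0(t))
\end{equation}
on every link used by a preferred type. On these links $\theta_j$ is Lipschitz, bounded and at least $\rho_0$.

\subsection{The Reservation Rule.}
Let $\phi(0)=0$ and $\phi'(s)=\max(-1,\min(s,A^*))$. For small $\rho>0$, Lemma~\ref{lem:local} shows that $\Phi(\zeta)=\rho\sum_j\phi(\zeta_j)$ is a potential for the plan $a^0$. The \emph{reservation rule} is the policy of Section~\ref{sec:policy} with this potential, a large constant $L$, and the target
\[
b_j^n(t)=\frac{\log n}{\theta_j(t)}+(A^*L+A^*+2)\,\ell_n .
\]
Outside the opening stretch of a cycle, it accepts all preferred calls, subject to overflow. It accepts a marginal call of type $k$ exactly when
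\[
\sum_{j\in\cJ}A_{jk}\,\phi'(\zeta_j/L)<0 ,
\]
and it rejects all other calls. If the route uses a link with $\zeta_j\ge A^*L$, this sum is positive. By \eqref{eq:zeta}, a marginal call that uses $j\in\cJ$ is thus accepted only if
\begin{equation}\label{eq:reserve}
Z_j\ge\frac{\log n}{\theta_j(t)}+\ell_n+A^* .
\end{equation}

\begin{theorem}\label{thm:fixed}
Let Assumptions~\ref{as:model}, \ref{as:fluid} and \ref{as:fixed} hold. Then
\[
V_n=nV-\bar\kappa\log n+O(\ell_n),\qquad\bar\kappa=\frac1T\int_0^T\sum_{j\in\cJ}\frac{y_j}{\theta_j(t)}\,dt .
\]
In particular, $\kappa^*=\bar\kappa$. The reward rate of the reservation rule is within $O(\ell_n)$ of $V_n$. Under \eqref{eq:mod}, both errors are $O(1)$.
\end{theorem}
\begin{proof}
For a policy $u$, put $\mathcal E=|A_\cJ(x-x^{a^0})|+\dist(u-a^0,\cT)$. This process is bounded. Lemma~\ref{lem:obs} with $h=n^{-1/4}$ gives
\begin{equation}\label{eq:dd}
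|d-d^0|\le C\ep_n+Cn^{1/4}\,\nu_h*\mathcal E .
\end{equation}

\noindent\emph{Lower bound on the regret.}
We need only consider feasible policies with $\Gamma\le\sqrt n$. At nonnegative times, $\dist(u-a^0,\cT)\le C\,\delta\cdot u$. So Lemma~\ref{lem:count}(i) gives $\av{\mathcal E}\le Cn^{-1/2}$, and \eqref{eq:dd} gives $\av{|d-d^0|}\le C\ep_n$. Apply Proposition~\ref{prop:idle} with $p=\rho_0e_j$. By \eqref{eq:thetavt} and the Lipschitz property of $\vt_p$, for every $\eta>0$ we obtain
\[
\av{Z_j}\ge\av{1/\theta_j}\log n-\eta\av{n\,\delta\cdot u}-C\ell_n .
\]
This is trivially true when $1/\theta_j=0$. Multiply by $y_j$, sum over $j$, and take $\eta=1/|y|$. The result is $\Gamma\ge\bar\kappa\log n-C\ell_n$.

\smallskip
\noindent\emph{Upper bound on the regret.}
Consider the shadow network of the reservation rule. Proposition~\ref{prop:policy}(i) gives $\av{y\cdot Z}\le\bar\kappa\log n+C\ell_n$. By \eqref{eq:shadow}, it remains to show that the overflow rate is bounded. Proposition~\ref{prop:policy}(ii) handles the unsaturated links. By \eqref{eq:reserve}, marginal calls do not overflow at a saturated link at settled times. So fix a link $j\in\cJ$ that is used by a preferred type.

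By Proposition~\ref{prop:policy}(ii), the long-run probability that $\mathcal E>Cn^{-9/20}$ is $O(n^{-2})$. Hence \eqref{eq:dd} gives $\av{(|d-d^0|-C\ep_n)^+}\le Cn^{-7/4}$. With Lemma~\ref{lem:count}, this shows that for some constant $C_1$,
\begin{equation}\label{eq:Rerr}
\av{\big(|R-nd^0|-C_1n\ep_n\big)^+}\le C .
\end{equation}

Let $\theta'(t)=\theta_j(t)-C_2\ep_n$, where $C_2$ is a large constant. The function $\theta\mapsto H(t,d^0(t),\theta e_j)$ has slope at least $c$ at its positive root. So $H(t,d^0(t),\theta'e_j)\le-cC_2\ep_n$. Define
\[
f=\log\big(1+e^{-\theta'Z_j}\big),\qquad\varpi=\frac{e^{-\theta'Z_j}}{1+e^{-\theta'Z_j}} .
\]
A jump of $Z_j$ by $-i$ changes $f$ by
\[
\log\big(1+\varpi(e^{\theta'i}-1)\big)\le\varpi(e^{\theta'i}-1).
\]
When $1\le i\le A^*$, the left side is smaller than the right side by at least $c\varpi^2$. We use this extra term for the preferred arrivals. Irregular completions do not increase $f$. By \eqref{eq:reserve} and $\ep_n\log n=o(\ell_n)$, marginal calls are admitted on link $j$ only when $\varpi\le1/n$. So they add at most $C$ to the drift. The time dependence of $\theta'$ adds at most $C\varpi|Z_j|\le C(1+|\zeta|)$. At settled times, the drift of $f$ is therefore at most
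\begin{multline*}
\varpi\big(nH(t,d^0(t),\theta'e_j)+C|R-nd^0|\big)-cn\varpi^2+C(1+|\zeta|)\\
\le-cn\varpi^2+C\big(|R-nd^0|-C_1n\ep_n\big)^++C(1+|\zeta|).
\end{multline*}
At unsettled times, its expected drift is at most $Cn$. Since $f\ge0$, its long-run average drift is nonnegative. So \eqref{eq:Rerr} and Proposition~\ref{prop:policy}(i) give $\av{n\varpi^2}\le C$. Finally, $\varpi\ge c$ when $Z_j<A^*$. The overflow rate at link $j$ is thus bounded.
\end{proof}

\begin{corollary}\label{cor:insens}
Consider a network with fixed routing and constant rates, for which \eqref{eq:LP} has unique primal and dual solutions. Suppose that the service densities satisfy \eqref{eq:mod}. Then its optimal reward rate differs by $O(1)$ from that of the network with exponential service times of the same means.
\end{corollary}
\begin{proof}
Uniqueness of the dual solution implies Assumption~\ref{as:fluid}.iii, and the case $y=0$ is trivial. Here $d^0=a^0$, so $V$ and $\bar\kappa$ depend only on the means. Apply Theorem~\ref{thm:fixed} to both networks.
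\end{proof}

\section{Examples and Operational Perspectives}\label{sec:ex}

\subsection{Reservation in the $M_t/G/n/n$ System.}
Consider the zero-buffer system of \cite{WC1}, now with two types that earn $w_1>w_2>0$. Both types need one server and have the same service density, which has mean one and satisfies \eqref{eq:mod}. Suppose that $\la_1(t)<1<\la_1(t)+\la_2(t)$ at all times. The fluid solution accepts type 1 in full and type 2 at rate $1-\la_1(t)$. The price is $y=w_2$, and the total departure rate is $1$. Theorem~\ref{thm:fixed} gives
\[
V_n=nV-\frac{w_2\log n}{T}\int_0^T\frac{dt}{\log(1/\la_1(t))}+O(1).
\]
So about $(\log n)/\log(1/\la_1(t))$ servers should be kept for type 1 at time $t$. Tracking ages can improve on the reservation rule by at most a bounded amount.

\subsection{The Value of Dynamic Routing.}
Take two links with $q_1=q_2=1$ and a common service density of mean one. Each link has a local type with rate $2$ and reward $1$. A premium type with rate $\la<2$ and reward $2$ may use either link. Every call needs one server. Then $y=(1,1)$ and (S) holds, although the fluid solution is not unique.

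By Lemma~\ref{lem:PW} with $K=\bar G$, every optimal plan has departure rate $1$ on each link. Thus
\[
H=\la\big(e^{p_1\wedge p_2}-1\big)+e^{-p_1}+e^{-p_2}-2 .
\]
Lowering the larger coordinate of $p$ to the smaller one increases $H$. So $z$ is safe exactly when $z_1+z_2\ge1/\log(2/\la)$, and $\kappa^*=1/\log(2/\la)$. If premium calls are instead assigned to links by a fair coin, Theorem~\ref{thm:fixed} gives the constant $2/\log(2/\la)$. The two systems have the same fluid value, but dynamic routing halves the gap.

\subsection{Equal Means, Different Orders.}
Take one link with $q=3/2$ and one type with $\la=1$. Besides rejection, a call can be served by one server for reward $2$, or by two servers for reward $3$. The service distributions $G_1,G_2$ of these options both have mean one. The program \eqref{eq:LP} has the unique, nondegenerate solution $a_1=a_2=1/2$, with $y=1$. The kernel is $K=2\bar G_2-\bar G_1$.

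If $G_1=G_2$, then (S) holds. The positive root of $H=e^p+\frac12e^{-p}+\frac12e^{-2p}-2$ satisfies $e^p=(1+\sqrt3)/2$. Hence
\[
nV-V_n\sim\frac{\log n}{\log\big((1+\sqrt3)/2\big)}\approx3.21\log n .
\]
Now let $G_1$ be exponential, and let $G_2$ be the gamma distribution with shape $1/10$ and mean one. Then
\[
\hat K(0)=1,\qquad\hat K(1)=2\big(1-11^{-1/10}\big)-\tfrac12<0,
\]
because $11<(4/3)^{10}$. So $\hat K$ has a zero in $(0,1)$, condition (U) holds, and the gap has order $\sqrt n$. When service depends on the route, the linear program does not determine even the order of the gap.

\section{Conclusion}\label{sec:concl}

The cost of randomness in an optimally controlled loss network is governed by two deterministic objects. The Volterra kernel separates a logarithmic regime from a square-root regime. In the logarithmic regime, the function $H$ gives the exact constant. For nondegenerate networks with fixed routing and densities that satisfy \eqref{eq:mod}, this solves the control problem up to a bounded error, although its state includes the ages of order $n$ calls.

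Several cases are not covered. The most important is demand that moves links in and out of saturation, where the switching times may contribute terms of a different order. We have also left out redundant saturated links, service distributions without a density, and route-dependent kernels that satisfy neither (S) nor (U). Finally, under (U) we have found the order of the gap but not its constant.

\end{document}
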